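# An elementary proof of the endemic threshold theorem for epidemics with memory of the last infection

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Guérin and Zotsa-Ngoufack [GZ] gives a threshold for endemic equilibria in an age- and trait-structured epidemic model. Their proof uses a compactness theorem for integral operators and the spectral theory of positive operators. We give a short proof that uses neither. The invariant trait density is a pointwise upper limit of iterates, and the threshold is read off from one Laplace transform.

One assertion of the theorem, existence for general non-monotone susceptibility, is false as printed. We give a counterexample and prove a corrected assertion, which covers every case in which the limit used in the original proof is valid. All other assertions are proved under the original hypotheses.

## 1. Setting and results

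Let $(\Theta,\nu)$ be a $\sigma$-finite space of traits. An unmarked $\int$ is taken with respect to $\nu$, and $\iint$ with respect to $da\otimes\nu$ on $\mathbb R_+\times\Theta$. The data are a measurable infectivity $\lambda(a,\theta)$, susceptibility $\gamma(a,\theta)$ and memory kernel $K(\eta,\theta)$. Put
$$\Gamma(a,\theta)=\int_0^a\gamma(s,\theta)\,ds,\qquad Pf(\theta)=\int K(\eta,\theta)f(\eta)\,\nu(d\eta).$$
The infectious period is $T_I(\theta)=\sup\{a:\lambda(a,\theta)>0\}$, with $\sup\emptyset=0$.

The following hypotheses are contained in Assumptions 1 and 2 of [GZ].

- **(A1)** $0\le\lambda\le\lambda_*$, $\ 0\le\gamma\le1$, and $\gamma(a,\theta)=0$ for $a<T_I(\theta)$.
- **(A2)** For a.e. $\theta$, $\ \Gamma(a,\theta)/a\to\gamma_*(\theta)>0$ as $a\to\infty$.
- **(A3)** For every $x>0$, $\ \operatorname{ess\,sup}_\theta\int_0^\infty e^{-x\Gamma(a,\theta)}da<\infty$.
- **(A4)** $\int K(\eta,\cdot)=1$ for all $\eta$, and $0<K(\eta,\theta)\le m(\theta)$ for some $m\in L^1(\nu)$.

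As is implicit in [GZ], $T_I$ is measurable and $\lambda$ is not a.e. zero.

Equilibria are the nonnegative solutions $(u,x,S)$ of the stationary system [GZ, (5.1)]:
$$u=xS e^{-x\Gamma},\qquad x=\iint\lambda u,\qquad S=P\Big(\int_0^\infty\gamma u\,da\Big).\tag{1}$$
Here $x$ is the force of infection and $S$ depends only on $\theta$. An equilibrium is *disease-free* if $x=0$. It is *endemic* if $x>0$ and $\iint u=1$.

The uniqueness condition of [GZ] is:

- **(U)** For a.e. $\theta$, $\ a\gamma(a,\theta)\ge\Gamma(a,\theta)$ for all $a>0$.

Our main tool is the age at which the cumulative susceptibility passes the level $y\ge 0$:
$$\tau(y,\theta)=\operatorname{Leb}\{a\ge0:\Gamma(a,\theta)\le y\}.$$

**Theorem 1.** *Assume (A1)–(A4).*

**(a)** *There is a unique $S_*\in L^1(\nu)$ with $PS_*=S_*$ and $\iint\lambda S_*=1$. It is positive a.e.*

*For $x>0$ and $y\geq 0$, put*
$$u_x=xS_*e^{-x\Gamma},\qquad H(x)=\iint u_x,\qquad M(y)=\int\tau(y,\cdot)S_*,$$
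$$\rho=\int\frac{S_*}{\gamma_*},\qquad \bar\rho=\limsup_{y\to\infty}\frac{M(y)}y .$$

**(b)** *The endemic equilibria are exactly the triples $(u_x,x,S_*)$ with $H(x)=1$. At such an equilibrium, the proportion of infected individuals is $I_*=x\int T_IS_*$.*

**(c)** *An endemic equilibrium exists if and only if $H(x)\le1$ for some $x>0$. In particular, one exists if $\bar\rho<1$.*

**(d)** *Under (U), $\bar\rho=\rho$. There is then exactly one endemic equilibrium if $\rho<1$, and none if $\rho\ge1$.*

### Previous results

Forien, Pang, Pardoux and Zotsa-Ngoufack [FPPZ] found the harmonic-mean threshold for nondecreasing susceptibility without memory. Foutel-Rodier, Charpentier and Guérin [FCG] found a threshold under recurrent vaccination.

The theorem with memory is [GZ, Theorem 3.6]. It asserts (a), existence when $\rho<1$, the formula for $I_*$, and, under (U), uniqueness and nonexistence when $\rho>1$. We know of no proof other than the one in [GZ]. The later papers [Z1, Z2] treat fluctuations and a memory-free model with pulse vaccination.

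That proof first shows that $P^2$ is compact, using Jörgens's theory of Hille–Tamarkin operators. It then obtains $S_*$ from Schaefer's Banach-lattice version of Jentzsch's theorem. Finally, it studies $H$ by taking limits and differentiating under the integral sign.

### What is new

1. **A simpler proof.** Fatou's lemma replaces both operator theorems. The identity (4) below replaces the limit and derivative computations for $H$. We use only basic integration theory and the analyticity of a convergent Laplace transform. The argument also settles the critical case $\rho=1$ under (U), and gives the *strict* monotonicity of $H$ needed for uniqueness.
2. **A necessary correction.** Without (U), the condition $\rho<1$ does not imply existence (Proposition 2). This is why (c) involves $\bar\rho$. For finite $\rho$, the two numbers agree exactly when the identity $H(0+)=\rho$ used in [GZ] is true (Proposition 3).

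The reduction to $H(x)=1$ in Step 2 is that of [GZ]. Upgrading $Pg\ge g$ to equality by conservation of mass is a classical device for Markov operators; see [LM]. Inverting the cumulative exposure is in the spirit of Sellke's construction [S], a version of which defines the reinfection times in [FCG].

Two independent appendices give short proofs of the other two theorems of [GZ].

## 2. Proof of Theorem 1

### Step 1. The invariant density

By (A4), every integrable $f\ge0$ satisfies $\int Pf=\int f$ and $Pf\le m\int f$. Moreover, $Pf>0$ everywhere unless $f=0$ a.e.

Take any probability density $f$ on $\Theta$ and set
$$g=\limsup_{n\to\infty}P^nf .$$
For $n\ge1$, $P^nf$ is a probability density bounded by $m$. The reverse Fatou lemma therefore gives
$$1\le\int g<\infty,\qquad Pg\ge\limsup_n P^{n+1}f=g\quad\text{a.e.}$$
In the second inequality, the dominating function at the point $\theta$ is $m(\theta)m(\cdot)$. Since $\int Pg=\int g$, it follows that $g=Pg>0$ a.e.

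Let $h\in L^1(\nu)$ be another fixed point. After subtracting a multiple of $g$, we may assume $\int h=0$. If $h\ne0$, then both $Ph^+$ and $Ph^-$ are positive, so
$$|h|=|Ph^+-Ph^-|<P|h|\quad\text{a.e.}$$
This contradicts $\int P|h|=\int|h|$. Thus the fixed points are the multiples of $g$.

By (A1), $\Gamma(a,\theta)=0$ for $a\le T_I(\theta)$, so
$$\lambda e^{-x\Gamma}=\lambda\qquad(x>0).\tag{2}$$
Hence $0<\iint\lambda g\le\lambda_*\iint e^{-\Gamma}g<\infty$ by (A3). Taking $S_*=g/\iint\lambda g$ proves (a).

### Step 2. The equilibria

Let $x>0$. By (A2), for a.e. $\theta$,
$$\int_0^\infty x\gamma e^{-x\Gamma}da=\big[-e^{-x\Gamma}\big]_0^\infty=1.$$
By this identity and (2), when $u=xSe^{-x\Gamma}$ the last two equations of (1) say exactly that $\iint\lambda S=1$ and $S=PS$.

At an endemic equilibrium, $\int S=\iint\gamma u\le1$, so $S=S_*$ by (a). Conversely, $(u_x,x,S_*)$ solves (1) for every $x>0$. The only remaining condition is $H(x)=1$.

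Finally, $u_x=xS_*$ on $\{a<T_I\}$, so
$$I_*=\iint\mathbf 1_{\{a<T_I\}}u_x=x\int T_IS_* .$$
This proves (b).

### Step 3. Existence

Since $x=\iint\lambda u_x\le\lambda_*H(x)$, we have
$$H(x)\ge x/\lambda_* .\tag{3}$$
Write $e^{-x\Gamma}=\int_0^\infty xe^{-xy}\mathbf 1_{\{\Gamma\le y\}}\,dy$. Tonelli's theorem gives
$$H(x)=x^2\int_0^\infty e^{-xy}M(y)\,dy=\int_0^\infty xM(z/x)\,e^{-z}\,dz.\tag{4}$$

By (A3), this is finite for every $x>0$. So the nondecreasing function $M$ is finite, and $H$ is real-analytic on $(0,\infty)$. By (3) and the intermediate value theorem, $H$ takes the value $1$ if and only if it takes a value at most $1$.

Suppose $\bar\rho<c<1$. Then $M(y)\le A+cy$ for some constant $A$ and all $y\ge0$. By (4), $H(x)\le Ax+c$, which is less than $1$ for small $x$. This proves (c).

### Step 4. Uniqueness and nonexistence

For a.e. $\theta$, the function $\Gamma(\cdot,\theta)$ is continuous, nondecreasing and unbounded, with $\Gamma(a)\le a$. Hence $\Gamma(\tau(y))=y$ and $\tau(y)\ge y$. By (A2),
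$$\frac{\tau(y)}y=\frac{\tau(y)}{\Gamma(\tau(y))}\longrightarrow\frac1{\gamma_*}\qquad(y\to\infty).\tag{5}$$

Now assume (U). The locally absolutely continuous function $\Gamma(a)/a$ has derivative $(a\gamma-\Gamma)/a^2\ge0$ a.e. So the quotient in (5) is nonincreasing in $y>0$. Since $M(1)<\infty$, dominated convergence gives $M(y)/y\downarrow\rho$. In particular, $\bar\rho=\rho$.

It follows that $xM(z/x)$ is nondecreasing in $x$ and is at least $\rho z$. By (4), $H$ is nondecreasing and $H\ge\rho$. As $H$ is analytic and unbounded, it is not constant on any interval. Thus $H$ is strictly increasing, and so $H>\rho$ on $(0,\infty)$.

Therefore $H(x)=1$ has at most one solution, and none if $\rho\ge1$. If $\rho<1$, it has one by (c). This proves (d). ∎

## 3. The correction

**Proposition 2.** *There is a model satisfying all of Assumptions 1 and 2 of [GZ], with $\rho=1/2$, that has no endemic equilibrium.*

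*Proof.* Take $\Theta=\{1,2,\dots\}$, the probability measure $\nu(\{n\})=\frac1{n(n+1)}$, and $K\equiv1$. Let
$$\lambda(a,n)=2\cdot\mathbf 1_{[0,1)}(a),\qquad \gamma(a,n)=\mathbf 1_{[1,n+1)}(a)+\mathbf 1_{[(n+1)^2,\infty)}(a).$$
An individual of trait $n$ thus has one late period of full protection, of length $n(n+1)$, during which $\Gamma=n$.

Conditions (A1) and (A4) hold, and so do the further requirements $\gamma(0,\cdot)=0$ and $\lambda\gamma=0$ of [GZ]. Condition (A2) holds with $\gamma_*\equiv1$. Condition (A3) holds because
$$\int_0^\infty e^{-x\Gamma(a,n)}da=1+\frac1x+n(n+1)e^{-nx}$$
is bounded in $n$ for each $x>0$.

Here $S_*\equiv\frac12$, so $\rho=\frac12$. However,
$$\tau(y,n)=1+y+n(n+1)\mathbf 1_{\{n\le y\}},\qquad M(y)=\frac{1+y+\lfloor y\rfloor}2>y .$$
By (4), $H(x)>1$ for all $x>0$. By Theorem 1(b), there is no endemic equilibrium. ∎

In this example $\bar\rho=1$, so the strict inequality $\bar\rho<1$ in Theorem 1(c) cannot be relaxed.

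The error in [GZ] is the assertion $H(0+)=\rho$ in Lemma 5.4, which exchanges a limit and an integral without domination. Theorem 1(c) gives the printed conclusion whenever that assertion is true:

**Proposition 3.** *Assume (A1)–(A4). Then $\rho\le\bar\rho$. If $\rho<\infty$, then $H(0+)=\rho$ if and only if $\bar\rho=\rho$.*

*Proof.* By (5) and Fatou's lemma, $\liminf_{y\to\infty}M(y)/y\ge\rho$.

Suppose $\bar\rho=\rho<\infty$. Then $xM(z/x)\to\rho z$ as $x\to0$, with a bound of the form $A+cz$ for $x\le1$. Dominated convergence in (4) gives $H(0+)=\rho$.

Conversely, suppose $H(0+)=\rho<\infty$, and let $J=[1,1+\varepsilon]$. Apply Fatou's lemma to the part of (4) with $z\notin J$. This gives
$$\limsup_{x\to0}\int_JxM(z/x)e^{-z}dz\le\rho\int_Jze^{-z}dz .$$
Since $M$ is nondecreasing, $\bar\rho=\limsup_{x\to0}xM(1/x)\le(1+\varepsilon)\rho$. Let $\varepsilon\to0$. ∎

**The applications in [GZ] keep their thresholds.** By (5), $\bar\rho=\rho$ whenever $\tau(y,\cdot)/y$ is bounded for $y\ge1$ by an $S_*\nu$-integrable function. This covers:

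- finite trait spaces;
- the case $\gamma\ge\sigma>0$ for $a\ge a_*$ [GZ, Assumption 3], where $\tau(y)\le a_*+y/\sigma$;
- one-shot vaccination [GZ, §6.1], where $\tau$ has slope $1/\alpha$ followed by slope $1/\beta$, with $\beta$ bounded below, so that $\tau(y)/y\le\tau(1)+1/\beta$ for $y\geq 1$.

Equality also holds for renewal vaccination [GZ, §6.2]. There $S_*$ is constant, and after age $T_I$ come i.i.d. cycles of length $D_n$, during which $\Gamma$ grows by $Y_n$. Let $n(y)$ be the first $n$ with $Y_1+\dots+Y_n>y$. Then $\tau(y)\le T_I+D_1+\dots+D_{n(y)}$. Wald's identity and the elementary renewal theorem give
$$\limsup_{y\to\infty}\mathbb E\tau(y)/y\le\mathbb ED_1/\mathbb EY_1=1/\gamma_* .$$

## Appendix A. Local stability

We prove [GZ, Theorem 3.8] with one scalar Volterra equation, in place of essential spectra and compactness. The Volterra method is standard for related mean-field models; see [CTV, C]. We use one classical result, in which hats denote Laplace transforms.

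**Paley–Wiener theorem** [GLS, Chapter 2, Theorems 3.5 and 4.1]. *If $k\in L^1(\mathbb R_+)$ and $1+\hat k\ne0$ on $\{\operatorname{Re}\alpha\ge0\}$, there is $j\in L^1(\mathbb R_+)$ such that $b+k*b=h$ implies $b=h-j*h$, for all locally integrable $b,h$.*

Let $K\equiv1$ and let $\nu$ be a probability measure. Write $\langle\phi,u\rangle=\iint\phi u$, and let $\|\cdot\|$ be the $L^1$ norm. The evolution equation is
$$(\partial_t+\partial_a)u_t=-\langle\lambda,u_t\rangle\gamma u_t,\qquad u_t(0,\theta)=\langle\lambda,u_t\rangle\langle\gamma,u_t\rangle .$$
Solutions are $L^1$-continuous paths of probability densities that satisfy it along characteristics.

**Theorem A.** *Assume (A1), and $\gamma\ge\sigma>0$ for $a\ge a_*$. Let $u_*=xS_*p$, with $p=e^{-x\Gamma}$, be an endemic equilibrium. Put*
$$L(t)=\int\lambda(t,\cdot),\qquad G(t)=\int p(t,\cdot),\qquad V(t)=\iint\gamma(a,\theta)u_*(a+t,\theta).$$
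*Suppose $\hat G=\hat L\hat V$ has no solution with $\operatorname{Re}\alpha\ge0$. Then there are $\varepsilon,\delta,c>0$ such that $\|u_0-u_*\|\le\delta$ implies*
$$\|u_t-u_*\|\le ce^{-\varepsilon t}\|u_0-u_*\|\qquad(t\ge0).$$

The equation $\hat G=\hat L\hat V$ is the characteristic equation of [GZ], divided by the constant $xS_*$. We do not need their assumptions that $\Theta$ is open and $\nu$ is absolutely continuous.

*Proof.* Let $\kappa=\sigma x$. The operators
$$U_t\phi(a,\theta)=\mathbf 1_{\{a\ge t\}}\phi(a-t,\theta)\,\frac{p(a,\theta)}{p(a-t,\theta)}$$
have norm $O(e^{-\kappa t})$. The functions $G,V$ are absolutely continuous, and $G,G',V,V'$ are also $O(e^{-\kappa t})$. The function $L$ is bounded and vanishes beyond $a_*$.

Put $v_t=u_t-u_*$ and $f(t)=\langle\lambda,v_t\rangle$. The boundary value of $v$ is
$$b=x\langle\gamma,v\rangle+V(0)f+f\langle\gamma,v\rangle .\tag{6}$$
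Since $(\partial_t+\partial_a)v=-x\gamma v-f\gamma u_*-f\gamma v$, Duhamel's formula gives
$$v_t=\mathbf 1_{\{a<t\}}b(t-a)p-\int_0^tf(s)U_{t-s}(\gamma u_*)\,ds+r_t,\tag{7}$$
where $r_t=U_tv_0-\int_0^tf(s)U_{t-s}(\gamma v_s)\,ds$.

We have $U_t(\gamma u_*)=\mathbf 1_{\{a\ge t\}}\gamma(a-t,\theta)u_*(a,\theta)$. Its pairings with $\lambda$, $1$ and $x\gamma$ are $0$, $V(t)$ and $-V'(t)$, the first by (A1). Pair (7) with the same three functions and use $\langle1,v\rangle=0$:
$$\begin{aligned}f&=L*b+\langle\lambda,r\rangle,\\ 0&=G*b-V*f+\langle1,r\rangle,\\ x\langle\gamma,v\rangle&=-G'*b+V'*f+x\langle\gamma,r\rangle.\end{aligned}$$
Insert the third identity in (6), subtract the second, and use the first to replace the linear terms in $f$. The result is $b+k*b=h$, where
$$\begin{aligned}k&=G+G'-V(0)L-(V+V')*L,\\ h&=\langle x\gamma-1+V(0)\lambda,r\rangle+(V+V')*\langle\lambda,r\rangle+f\langle\gamma,v\rangle.\end{aligned}$$
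Since $G(0)=1$,
$$1+\hat k(\alpha)=(1+\alpha)(\hat G-\hat L\hat V)(\alpha),$$
which has no zero with $\operatorname{Re}\alpha\ge0$.

As $k=O(e^{-\kappa t})$, the function $\hat k$ is continuous and vanishes at infinity on $\{\operatorname{Re}\alpha\ge-\kappa/2\}$. So $1+\hat k\ne0$ on $\{\operatorname{Re}\alpha\ge-\varepsilon\}$ for some $\varepsilon\in(0,\kappa/2)$.

Write $[w]=\sup_{t\le T}e^{\varepsilon t}|w(t)|$, using the $L^1$ norm for $v$ and $r$. The Paley–Wiener theorem, applied to $e^{\varepsilon t}k$, gives $[b]\le C[h]$. Since $|f|\le\lambda_*\|v\|$, the formulas above now bound $[r],[h],[b],[f],[v]$, in that order, by multiples of $\|v_0\|+[v]^2$. Hence
$$[v]\le C\big(\|v_0\|+[v]^2\big),$$
with $C\ge1$ independent of $T$ and $v_0$. The quantity $[v]$ is continuous in $T$ and equals $\|v_0\|$ at $T=0$. If $4C^2\|v_0\|<1$, it therefore never exceeds $2C\|v_0\|$. ∎

## Appendix B. The law of large numbers

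The proof of [GZ, Theorem 3.1] uses tightness, and the memory-free version in [FPPZ] uses a coupling. One Gronwall estimate is enough.

Assume only that $\Theta\subset\mathbb R^d$, $0\le\lambda\le\lambda_*$, $0\le\gamma\le1$, and that each $K(\theta,\cdot)$ is a probability density. Consider $N$ individuals with i.i.d. initial states of law $\mu_0$ and with empirical measure $\mu^N_t$. Ages grow at unit speed. An individual at $(a,\theta)$ jumps at rate $\mu_t^N(\lambda)\gamma(a,\theta)$ to $(0,\eta)$, where $\eta$ has density $K(\theta,\cdot)$. Put
$$Rf(a,\theta)=\gamma(a,\theta)\int\big(f(0,\eta)-f(a,\theta)\big)K(\theta,\eta)\,\nu(d\eta).$$

**Theorem B.** *There is a unique path of probability measures such that*
$$\mu_t(f_t)=\mu_0(f_0)+\int_0^t\big[\mu_s(\partial_sf_s+\partial_af_s)+\mu_s(\lambda)\mu_s(Rf_s)\big]ds\tag{8}$$
*for all bounded measurable $f$ that are $C^1$ in $(s,a)$ with bounded derivatives. It is weakly continuous, and $\mu^N\to\mu$ in probability for the weak topology, locally uniformly in time.*

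*Proof.* Fix $T$, on which constants may depend. Compensating the jumps shows that $\mu^N$ satisfies (8) up to an error $\xi_t$. This error is $(\mu_0^N-\mu_0)(f_0)$ plus a martingale whose jumps have size at most $2\|f\|_\infty/N$ and total rate at most $N\lambda_*$. By the initial independence and Doob's inequality,
$$\mathbb E\sup_{t\le T}|\xi_t|\le C\|f\|_\infty N^{-1/2}.$$

For bounded measurable $\varphi$, put $\varphi_r(a,\theta)=\varphi(a+r,\theta)$. The same computation applies to $f_s=\varphi_{t-s}$, which is constant along trajectories between jumps. So $\mu^N$ satisfies
$$\mu_t(\varphi)=\mu_0(\varphi_t)+\int_0^t\mu_s(\lambda)\mu_s(R\varphi_{t-s})\,ds\tag{9}$$
with mean absolute error at most $C\|\varphi\|_\infty N^{-1/2}$. Any solution of (8) satisfies (9) exactly: first for $\varphi$ smooth in $a$, then in general by the monotone class theorem.

Suppose two random paths $\mu,\mu'$ satisfy (9) with mean absolute errors at most $\epsilon\|\varphi\|_\infty$. Put
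$$d(t)=\sup_{s\le t,\ \|\varphi\|_\infty\le1}\mathbb E|\mu_s(\varphi)-\mu_s'(\varphi)|.$$
Since $\|R\varphi\|_\infty\le2\|\varphi\|_\infty$, we get $d(t)\le2\epsilon+4\lambda_*\int_0^td(s)\,ds$. Hence $d(T)\le2\epsilon e^{4\lambda_*T}$. Taking $\epsilon=0$ proves uniqueness.

Apply the same estimate to independent systems of sizes $N\le N'$. It shows that $\mathbb E\mu^N_t$ is Cauchy in total variation; call its limit $\mu_t$. Average over the second system using Jensen's inequality, and let $N'\to\infty$:
$$\mathbb E|\mu_t^N(\varphi)-\mu_t(\varphi)|\le C\|\varphi\|_\infty N^{-1/2}\qquad(t\le T).$$
We can therefore pass to the limit in the approximate form of (8), so $\mu$ solves (8).

Subtracting the two equations gives $\mathbb E\sup_{t\le T}|\mu^N_t(f)-\mu_t(f)|\to0$ for $f\in C_c^1(\mathbb R^{1+d})$. For these $f$, (8) also shows that $\mu_t(f)$ is continuous in $t$. Countably many such $f$ determine the weak topology on probability measures, which completes the proof. ∎

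## References

[C] Q. Cormier, *A mean-field model of Integrate-and-Fire neurons: non-linear stability of the stationary solutions*, arXiv:2002.08649.

[CTV] Q. Cormier, E. Tanré, R. Veltz, *Long time behavior of a mean-field model of interacting neurons*, arXiv:1810.08562.

[FCG] F. Foutel-Rodier, A. Charpentier, H. Guérin, *Optimal vaccination policy to prevent endemicity: a stochastic model*, arXiv:2306.13633.

[FPPZ] R. Forien, G. Pang, É. Pardoux, A. B. Zotsa-Ngoufack, *Stochastic epidemic models with varying infectivity and waning immunity*, arXiv:2210.04667.

[GLS] G. Gripenberg, S.-O. Londen, O. Staffans, *Volterra Integral and Functional Equations*, Cambridge University Press, 1990.

[GZ] H. Guérin, A. B. Zotsa-Ngoufack, *A stochastic epidemic model with memory of the last infection and waning immunity*, arXiv:2505.00601, version dated May 13, 2026.

[LM] A. Lasota, M. C. Mackey, *Chaos, Fractals, and Noise*, 2nd ed., Springer, 1994.

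[S] T. Sellke, *On the asymptotic distribution of the size of a stochastic epidemic*, J. Appl. Probab. 20 (1983), 390–394.

[Z1] A. B. Zotsa Ngoufack, *Functional central limit theorem and SPDE for epidemic model with memory of the last infection and waning immunity*, arXiv:2505.15617.

[Z2] A. B. Zotsa Ngoufack, *Stochastic epidemic models with pulse vaccination, varying infectivity and waning immunity*, arXiv:2609.04601.
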